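# Smooth stable foliations near traveling fronts without product structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latushkin, Schnaubelt and Yang constructed a Lipschitz stable foliation near a reaction–diffusion front whose essential spectrum touches the imaginary axis. They assumed that the nonlinearity has a product structure. We remove this assumption and prove that the foliation is smooth. We also prove nonlinear stability of the front when the state behind it is diffusively stable and lies on a curved manifold of equilibria of any dimension. For analytic kinetics with one neutral diffusive mode we obtain a complete criterion: the front is stable if and only if the state behind it is stable for the kinetic ODE.

## 1. Setting and known results

Consider mild solutions of
$$Y_t=DY_{xx}+cY_x+R(Y),\qquad x\in\mathbb R,\quad Y\in\mathbb R^n,\tag{1}$$
where $D=\operatorname{diag}(d_i)$, $d_i\ge0$, and $c\ne0$ if $D$ is singular. Let $Y_0$ be a stationary solution, the *front*, and put $Y_q=Y_0(\cdot-q)$. We normalize the *wake state* $Y_0(-\infty)$ to be $0$. Thus $R(0)=0$, and we write $A=R'(0)$.

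Let $\gamma>0$ be a $C^2$ weight equal to $e^{\alpha_\pm x}$ near $\pm\infty$, with $\alpha_->0$ and $\alpha_+\ge0$. We use three spaces:

- $E=BUC(\mathbb R)^n$, with the supremum norm $\|\cdot\|$;
- $E_\gamma=\gamma^{-1}E$, with $\|y\|_\gamma=\|\gamma y\|$;
- $X=E\cap E_\gamma$, with the maximum of the two norms.

Let $T(t)$ be the semigroup generated by $L=D\partial_x^2+c\partial_x+R'(Y_0)$. Our standing hypotheses are the following.

**(H1)** $R\in C^k$ with $k\ge2$. The front is bounded and $C^2$, with $|Y_0|\le C\gamma$ and $Y_0'\in X$.

**(H2)** There are $\nu_*>0$ and $\ell\in E_\gamma^*$, with $\ell(Y_0')=1$, such that
$$\|T(t)y-\ell(y)Y_0'\|_\gamma\le Ce^{-\nu_*t}\|y\|_\gamma .$$

Both follow from Hypotheses 2.1 and 2.4 of [LSY], which require exponential convergence of the front to its end states and spectral stability in $E_\gamma$. The passage from the spectrum to (H2) is the linear result [GLS1, Lemma 3.13]; see also [GLS2]. Note that (H2) implies $\ell T(t)=\ell$.

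In general $L$ has no spectral gap on $X$, and the nonlinearity is not defined on $E_\gamma$. Standard foliation theory therefore does not apply. The main theorem of [LSY] assumes in addition that $k=3$ and that the following *product structure* is present (their Hypotheses 2.2 and 2.10).

**(P)** There is a splitting $Y=(U,V)$, $R=(R_1,R_2)$, $D=\operatorname{diag}(D_1,D_2)$ with $R(U,0)=(A_1U,0)$ for a matrix $A_1$. On $BUC$, the semigroup of $D_1\partial_x^2+A_1$ is bounded, and that of $D_2\partial_x^2+\partial_VR_2(0)$ is exponentially stable.

Under these assumptions, [LSY, Theorem 4.1] shows that a ball around $Y_0$ in $Y_0+X$ is foliated by **Lipschitz** stable manifolds of the translates $Y_q$. This builds on the orbital stability results of [G, GLS1]. To my knowledge it remains the best foliation theorem in this setting.

The closest related results are these.

- The multidimensional stability theorem of [GLY] retains the product structure.
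- The papers [GS, BGS] prove convective stability near supercritical Turing and Hopf instabilities of the wake.
- Gallay and Slijepčević [GaS] treat bounded solutions for the reaction $\mathcal A\rightleftharpoons2\mathcal B$, using its comparison principle and dissipative structure.
- The papers [dR, dRW] treat bounded perturbations of wave trains and of bistable planar fronts, where one neutral mode is generated by a symmetry.

## 2. New results

Put
$$\sigma=\max\Big\{0,\ \sup_{\xi\in\mathbb R}\max\operatorname{Re}\operatorname{spec}(A-\xi^2D)\Big\}.$$
Under (P) we have $\sigma=0$.

Call the front *stable* if, for every $\varepsilon>0$, all solutions with $\|Y(0)-Y_0\|_X$ small enough are global and satisfy $\|Y(t)-Y_0\|\le\varepsilon$ for $t\ge0$. Call it *orbitally stable* if the same holds for $\inf_q\|Y(t)-Y_q\|$.

The first theorem needs neither a structural assumption nor stability of the wake.

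**Theorem 1.** Assume (H1) and (H2). Let $0<\nu<\nu_*$, and let $1<s<k$ satisfy $(s-1)\sigma<\nu_*$. There are $\varepsilon,\delta,C>0$ and a $C^s$ function $\Theta$ on $\mathcal U=\{Y:\|Y-Y_0\|_X<\delta\}$ with the following properties.

1. $\Theta(Y_q)=q$ for small $q$, and $\Theta'(Y_0)=-\ell$. The map
$$Y\mapsto\big(\Theta(Y),\,(I-Y_0'\ell)(Y-Y_0)\big)$$
is a $C^s$ diffeomorphism onto an open subset of $\mathbb R\times(X\cap\ker\ell)$. Thus the sets $\mathcal M_q=\Theta^{-1}(q)$ form a $C^s$ foliation.
2. If $Y(0)\in\mathcal M_q$ and $\|Y(t)-Y_0\|\le\varepsilon$ on $[0,t_1]$, then on that interval
$$\|Y(t)-Y_q\|_\gamma\le Ce^{-\nu t}\|Y(0)-Y_q\|_\gamma,$$
and $Y(t)\in\mathcal M_q$ whenever $Y(t)\in\mathcal U$.
3. If the front is stable, these conclusions hold for all $t\ge0$. Then $\mathcal M_q$ is exactly the set of data in $\mathcal U$ whose solutions converge locally uniformly to $Y_q$.

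Stability of the front will follow from a property of the wake state alone.

**(W)** For all $\mu,\varepsilon>0$ there is $\delta>0$ such that every solution in $E$ of
$$W_t=DW_{xx}+R(W)+h\tag{2}$$
with $\|W(0)\|\le\delta$ and $\|h(t)\|\le\delta e^{-\mu t}$ satisfies $\|W(t)\|\le\varepsilon$ on its interval of definition.

To state checkable conditions, we use diffusive spectral stability of the wake.

**(D)** Zero is a semisimple eigenvalue of $A$, and all other eigenvalues have negative real part. For some $\theta>0$,
$$\operatorname{Re}\operatorname{spec}(A-\xi^2D)\le-\theta\xi^2/(1+\xi^2)\qquad(\xi\in\mathbb R).$$

Let $\pi$ be the projection onto $\ker A$ along $\operatorname{ran}A$. For small $u\in\ker A$, the implicit function theorem defines $\psi(u)\in\operatorname{ran}A$ and $g(u)\in\ker A$ by
$$(I-\pi)R(u+\psi(u))=0,\qquad g(u)=\pi R(u+\psi(u)).$$
Both are $O(|u|^2)$. The next two conditions each include (D) and the assumption that $R$ is $C^\infty$ near $0$.

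**(M)** $g\equiv0$. Equivalently, the zeros of $R$ near $0$ form a manifold $\Sigma$ of dimension $\dim\ker A$.

**(O)** $\dim\ker A=1$ and $g(u)=-\beta u^m+O(u^{m+1})$, with $\beta>0$ and $m\ge3$ odd.

Condition (P) forces $R$ to vanish on the linear space $\ker A$. Indeed, $A(U,V)=0$ gives $V=0$ and $A_1U=0$. So (P) excludes (O), and it excludes (M) whenever $\Sigma$ is curved.

**Theorem 2.** Assume (H1) and (H2). If (W) holds, the front is stable. Each of (P), (M), (O) implies (W). In these three cases, for small $\delta$ and $Y(0)\in\mathcal M_q$, the difference $W=Y-Y_q$ satisfies the following estimates.

- Under (P), $\|W(t)\|\le C\|W(0)\|_X$, and its $V$-component is at most $Ce^{-\mu_1t}\|W(0)\|_X$ for some $\mu_1>0$.
- Under (M), $\sup_x\operatorname{dist}(W(t,x),\Sigma)\le C(1+t)^{-1}$.
- Under (O), $\|W(t)\|\le C(1+t)^{-1/(m-1)}$.

In each of the three cases, if $R\in C^\infty$, then $\Theta$ and the foliation are $C^\infty$ on one fixed ball.

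**Theorem 3.** Assume (H1), (H2) and (D), with $\dim\ker A=1$ and $R$ analytic near $0$. The following are equivalent:

- (a) the front is stable;
- (b) the front is orbitally stable;
- (c) $0$ is Lyapunov stable for the ODE $\dot Y=R(Y)$;
- (d) (M) or (O) holds.

In particular, the foliation of [LSY] is $C^s$ near the front for every $s<3$, and it is $C^\infty$ for smooth kinetics such as those in their examples.

The paper [LSY] also allows $H^1$ in place of $BUC$. Its spectral hypothesis is the same in both settings [LSY, Remark 2.5], Plancherel's theorem gives $\sigma=0$, and its phase space embeds in $X$. By Theorem 1(2), its leaves near the front are level sets of the restriction of $\Theta$. So that foliation is also $C^s$ near the front for every $s<k$. Theorems 2 and 3 are asserted only in the $BUC$ setting.

Exponential weights go back to [S]. The idea of combining weighted decay with a separate unweighted bound comes from [PW, GS, BGS]. Our main new estimate is Proposition 5.

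## 3. Constant coefficient estimates

Put $\mathcal A=D\partial_x^2+A$ and $M(\xi)=A-\xi^2D$. A matrix is *Hurwitz* if all its eigenvalues have negative real part.

**Lemma 4.**

(i) Let $A$ be any matrix and let $\chi\in C_c^\infty(\mathbb R)$ be real and even. If $\operatorname{Re}\operatorname{spec}(M(\xi)-\chi(\xi))\le-\theta<0$ for all $\xi$, then $\mathcal A-\chi(-i\partial_x)$ generates an exponentially stable semigroup on $E$. In particular, $\|e^{t\mathcal A}\|\le Ce^{\sigma't}$ for each $\sigma'>\sigma$.

(ii) Assume (D), and put $D_c=\pi D|_{\ker A}$. Then $-D_c$ is Hurwitz. There are $C,\theta'>0$ such that, if $f\in E$ has Fourier support in $\lambda/2\le|\xi|\le2\lambda$, then
$$\|e^{t\mathcal A}f\|\le Ce^{-\theta'\min(1,\lambda^2)t}\|f\|.$$
If also $\lambda\le1$ and $\pi f=0$, then
$$\|e^{t\mathcal A}f\|\le C\big(e^{-\theta't}+\lambda^2e^{-\theta'\lambda^2t}\big)\|f\|.$$

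*Proof.* We use two standard facts. First, a symbol in $H^1(\mathbb R)$ has an integrable kernel, and its multiplier norm on $E$ is bounded by a constant times its $H^1$ norm.

Second, suppose $\mathbb C^n=\ker M_0\oplus\operatorname{ran}M_0$. Analytic perturbation theory [K, Chapter II] gives, for small $\zeta$,
$$M_0+\zeta M_1=J(\zeta)\operatorname{diag}\big(\zeta K_0(\zeta),K_1(\zeta)\big)J(\zeta)^{-1}.\tag{3}$$
Here $J,K_0,K_1$ are analytic and $J(0)=I$. Also $K_0(0)$ is the compression of $M_1$ to $\ker M_0$, and $K_1(0)=M_0|_{\operatorname{ran}M_0}$. Either block may be absent.

For large $|\xi|$, apply (3) to $-D+\zeta A$ with $\zeta=\xi^{-2}$. This gives
$$e^{tM(\xi)}=J\operatorname{diag}(e^{tK_0},e^{t\xi^2K_1})J^{-1}.$$
Under either hypothesis both $K_j(0)$ are Hurwitz. For $t\ge1$, the symbol $e^{tM(\xi)}-\operatorname{diag}(e^{tK_0(0)},0)$ and its $\xi$-derivative are therefore $O(\xi^{-2}e^{-\theta't})$.

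In (i), the symbol $e^{t(M-\chi)}$ and its derivative also decay exponentially on compact $\xi$-intervals. So it is an exponentially small constant plus a symbol that is exponentially small in $H^1$. This proves (i). The last assertion of (i) follows by using $A-\sigma'$ and $\chi=0$.

For (ii) and small $|\xi|$, apply (3) to $A-\zeta D$ with $\zeta=\xi^2$. Now
$$e^{tM(\xi)}=J\operatorname{diag}(e^{t\xi^2K_0},e^{tK_1})J^{-1},\qquad J=I+O(\xi^2).$$
By (D), $K_0(0)=-D_c$ and $K_1(0)$ are Hurwitz. Combining the frequency ranges, we get for $i=0,1$
$$|(\xi\partial_\xi)^ie^{tM}|\le Ce^{-\theta'\min(1,\xi^2)t},$$
$$|(\xi\partial_\xi)^ie^{tM}(I-\pi)|\le C\big(e^{-\theta't}+\xi^2e^{-\theta'\xi^2t}\big)\qquad(|\xi|\le4).$$
Rescale $\xi$ by $\lambda$, multiply by a fixed annular cutoff, and apply the $H^1$ bound, decreasing $\theta'$ if necessary. ∎

## 4. Proof of Theorem 1

Increasing $s$ and $\nu$ if necessary, assume that $s\notin\mathbb N$ and $(s-1)\sigma_1<\nu$ for some $\sigma_1>\sigma$. Put $N=\lceil s\rceil\le k$.

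**Step 1: a modified equation.** Choose $\varphi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball. Define pointwise
$$F(y)=\varphi(y/\varepsilon)\big[R(Y_0+y)-R(Y_0)-R'(Y_0)y\big].$$
Its $y$-derivatives up to order $k$ are bounded and uniformly continuous in $(x,y)$, and $|F'|\le\kappa=O(\varepsilon)$. Hence
$$y_t=Ly+F(y)\tag{4}$$
defines a global semiflow on $X$ that is $C^k$ in the initial value. It agrees with (1) for $y=Y-Y_0$ as long as $\|y\|\le\varepsilon$.

We have $|R'(Y_0)-A|\le C\gamma$, and $T(t)$ is bounded on $E_\gamma$. Duhamel's formula relative to $\mathcal A+c\partial_x$ and Lemma 4(i) give $\|T(t)\|_{\mathcal B(X)}\le Ce^{\sigma't}$ for $\sigma<\sigma'<\sigma_1$. For small $\varepsilon$, the evolution operator of the linearization of (4) along any solution therefore satisfies
$$\|\mathcal T(t,\tau)\|_{\mathcal B(X)}\le Ce^{\sigma_1(t-\tau)}.\tag{5}$$

Write $\mathrm d^j$ for a $j$-th derivative with respect to $y(0)$, applied to unit vectors of $X$. The function $\mathrm d^jy$ solves the linearized equation, forced by products of lower derivatives whose orders sum to $j$. Induction gives
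$$\|\mathrm d^jy(t)\|_X\le Ce^{j\sigma_1t}\qquad(1\le j\le k).\tag{6}$$

**Step 2: convergence.** We have $Y_0^{(j)}\in X$ for $1\le j\le k+1$. Indeed, if this holds up to $j\le k$, then $D(Y_0^{(j)})''+c(Y_0^{(j)})'\in X$ by the profile equation. This gives the next derivative, directly in components with $d_i=0$ and by interpolation on unit intervals in the others.

Thus $q\mapsto Y_q-Y_0$ is $C^{k+1}$ into $X$. Since $\ell(Y_q-Y_0)=-q+O(q^2)$, we can reparametrize this curve as $\bar y(a)$ with $\ell\bar y(a)=a$. Fix $a_0>0$ so that $\|\bar y(a)\|\le\varepsilon$ for $|a|\le a_0$. These points are equilibria of (4), so $\ell F(\bar y(a))=0$.

For a solution of (4), put
$$a=\ell y,\qquad w=y-\bar y(a),\qquad G=F(y)-F(\bar y(a)),\qquad Q(a)=I-\bar y'(a)\ell .$$
While $|a|<a_0$,
$$\dot a=\ell G,\qquad w_t=Lw+Q(a)G.\tag{7}$$
Both $w$ and $Q(a)G$ lie in $\ker\ell$, and $\|G\|_\gamma\le\kappa\|w\|_\gamma$. By (H2) and Gronwall's inequality, $w$ decays in $E_\gamma$ at a rate $\nu_1=\nu_*-O(\kappa)$.

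Fix $\varepsilon$ so small that $\nu_1>\nu$. Then there is a convex open set $\mathcal O=\{y\in X:\|y\|_\gamma<\delta_1\}$ of initial values for which $|a(t)|<a_0$ for all $t$, the limit $a_\infty$ exists, and
$$\|w(t)\|_\gamma+\|G(t)\|_\gamma+|a(t)-a_\infty|\le Ce^{-\nu t}\|w(0)\|_\gamma.\tag{8}$$

**Step 3: derivatives.** Put $\lambda_j=(j-1)\sigma_1-\nu$ for $j<k$, and $\lambda_k=\max\{0,(k-1)\sigma_1-\nu\}$. Then $\lambda_j<0$ for $j<N$. We claim that, uniformly on $\mathcal O$,
$$\|\mathrm d^jw\|_\gamma+\|\mathrm d^jG\|_\gamma\le Ce^{\lambda_jt}\quad(1\le j\le N),\qquad |\mathrm d^ja|\le C\quad(1\le j<N).\tag{9}$$

Assume this for orders below $j$, and abbreviate $\bar y=\bar y(a(t))$. Expand $\mathrm d^jG$ by the chain rule and telescope the products using $y=\bar y+w$. There are four kinds of terms.

- The term $F'(y)\,\mathrm d^jw$ has weighted norm at most $\kappa\|\mathrm d^jw\|_\gamma$.
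- The term $(F'(y)-F'(\bar y))\,\mathrm d^j\bar y$ has weighted norm at most $Ce^{-\nu t}(1+|\mathrm d^ja|)$.
- Some products contain a factor $\mathrm d^iw$ with $1\le i<j$, and derivatives of $y$ or $\bar y$ of total order $j-i$. Put the weight on $\mathrm d^iw$. By (6) they are $O(e^{(\lambda_i+(j-i)\sigma_1)t})=O(e^{\lambda_jt})$.
- The remaining terms are $F^{(i)}(y)-F^{(i)}(\bar y)$, with $2\le i\le j$, applied to derivatives of $\bar y$ that are bounded in $X$. They are $O(e^{-\nu t})$ if $i<k$, and $O(1)$ if $i=j=k$.

Let $b(t)=\sup_{\tau\le t}|\mathrm d^ja(\tau)|$. Using also the Leibniz rule, we obtain
$$\|\mathrm d^jG\|_\gamma+\|\mathrm d^j(QG)\|_\gamma\le C_0\kappa\|\mathrm d^jw\|_\gamma+Ce^{-\nu t}b(t)+Ce^{\lambda_jt},$$
where $C_0$ is independent of $\varepsilon$ and $j$. We may assume that $C_0$ was included in the choice of $\nu_1$.

Differentiate the integral form of (7). Since $\lambda_j\ge-\nu>-\nu_1$, Gronwall's inequality gives
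$$\|\mathrm d^jw\|_\gamma+\|\mathrm d^jG\|_\gamma\le Ce^{\lambda_jt}+Ce^{-\nu t}b(t).$$
Insert this into $\mathrm d^j\dot a=\ell\,\mathrm d^jG$. As $e^{-\nu t}$ is integrable, another use of Gronwall's inequality gives $b(t)\le C+C\int_0^te^{\lambda_j\tau}d\tau$. This proves (9).

**Step 4: conclusion.** Let $\vartheta=s-N+1\in(0,1)$. Since $\mathcal O$ is convex, (9) bounds the $\vartheta$-Hölder seminorm of $\mathrm d^{N-1}\dot a(t)$ by
$$C\exp\big([(1-\vartheta)\lambda_{N-1}+\vartheta\lambda_N]t\big).$$
The bracket equals either $(s-1)\sigma_1-\nu$ or $(1-\vartheta)\lambda_{N-1}$, so it is negative. Hence $a(t)\to a_\infty$ in $C^s(\mathcal O)$. At $y(0)=0$ we have $\mathrm da(t)=\ell T(t)=\ell$.

Define $\Theta(Y(0))=q$ by $Y_q-Y_0=\bar y(a_\infty)$. The inverse function theorem gives part 1.

The map $y\mapsto y-\bar y(\ell y)$ is Lipschitz in $E_\gamma$ and vanishes at $Y_q-Y_0$. Thus $\|w(0)\|_\gamma\le C\|Y(0)-Y_q\|_\gamma$. Part 2 follows from (8) and the fact that $a_\infty$ is constant along solutions of (4). Part 3 follows on decreasing $\delta$, since distinct $q$ give distinct $Y_q$. ∎

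## 5. Reduction to the wake

**(W) implies stability.** Let $Y(0)\in\mathcal M_q$ and $\delta'=\|Y(0)-Y_0\|_X$. By Theorem 1, $\|Y_q-Y_0\|_X\le C\delta'$. The function $W=Y-Y_q$ solves
$$W_t=DW_{xx}+cW_x+R(W)+h,\qquad h=R(Y_q+W)-R(Y_q)-R(W).$$
Since $R(0)=0$ and $R\in C^2$, we have $|h|\le C|Y_q||W|\le C\gamma|W|$ while $W$ is bounded. As long as $\|Y-Y_0\|\le\varepsilon$, Theorem 1 therefore gives
$$\|h(t)\|\le Ce^{-\nu t}\|W(0)\|_\gamma.\tag{10}$$

A change of frame removes $cW_x$ without changing supremum norms. Given $\varepsilon'\le\varepsilon$, condition (W) yields $\|W\|\le\varepsilon'/4$ if $\delta'$ is small. For small $\delta'$ we then have $\|Y-Y_0\|\le\varepsilon'/2$. By continuation this holds for all time.

**(P) implies (W).** Write $W=(U,V)$ in (2). Then
$$R_1(W)=A_1U+O(|V|),\qquad R_2(W)=\partial_VR_2(0)V+O(|W||V|).$$
While $\|W\|$ is small, Duhamel's formula gives $\|V(t)\|\le C\delta e^{-\mu_1t}$ for some $\mu_1>0$. The forcing in the $U$-equation is then integrable in time, so $\|U(t)\|\le C\delta$. Continuation proves (W). With (10), this also gives the estimates stated in Theorem 2 under (P).

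## 6. The wake under (M) and (O)

The nonlinear terms in (2) need not be integrable in time, and the system need not have a comparison principle. We first show that every small solution becomes slowly varying. We then derive an effective equation for its neutral part. In case (M), set $m=1$ in the following statement.

**Proposition 5.** Assume (M) or (O), and fix $\mu>0$. There are $\varepsilon_0>0$ and $C\ge1$ with the following property. Suppose $\varepsilon\le\varepsilon_0$ and $W$ solves (2) on $[0,t_1]$, with $\|W(t)\|\le\varepsilon$ and $\|h(t)\|\le\varepsilon e^{-\mu t}$. Then, for $1\le t_0\le t\le t_1$,
$$\|W(t)\|\le C\|W(t_0)\|+C\varepsilon\big(t_0^{-1}+\varepsilon^{1/m}\big).\tag{11}$$
Under (O), the term $\|W(t_0)\|$ may be replaced by $(t-t_0)^{-1/(m-1)}$. Under (M), also $\operatorname{dist}(W(t,x),\Sigma)\le C\varepsilon/(1+t)$.

*Proof.* All constants are independent of $\varepsilon$, $t_0$ and $t_1$. Put $\mathcal N(Z)=R(Z)-AZ$.

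**Step 1: removing the rough part.** Choose an even $\chi\in C_c^\infty$ with $\chi\ge0$ and $\chi(0)=1$. By (D) and Lemma 4(i), $\mathcal A-\chi(-i\partial_x)$ is exponentially stable. Solve
$$r_t=(\mathcal A-\chi(-i\partial_x))r+\mathcal N(W)-\mathcal N(W-r)+h,\qquad r(0)=W(0).$$
The nonlinear term is $O((\varepsilon+|r|)|r|)$. By Gronwall's inequality and continuation, $r$ exists on $[0,t_1]$ and $\|r(t)\|\le C\varepsilon e^{-\mu't}$ for some $\mu'>0$.

The function $Z=W-r$ satisfies $\|Z\|\le C\varepsilon$ and
$$Z_t=DZ_{xx}+R(Z)+f,\qquad Z(0)=0,\qquad f=\chi(-i\partial_x)r.\tag{12}$$
We have $\|\partial_x^jf(t)\|\le C_j\varepsilon e^{-\mu't}$ for every $j$. By persistence of regularity, $Z\in C^1([0,t_1];BUC^j)$ for every $j$, even if $D$ is singular.

**Step 2: a large-scale Schauder estimate.** For an integer $\rho\ge0$, let $[v]_\rho=\|\partial_x^\rho v\|$. For other $\rho>0$, let $[v]_\rho$ be the Hölder seminorm of order $\rho-\lfloor\rho\rfloor$ of $\partial_x^{\lfloor\rho\rfloor}v$. We use the following standard inequalities for bounded functions [Ho, Appendix A; BCD, Chapter 2]:
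$$[v]_\rho\le C\|v\|^{1-\rho/\rho'}[v]_{\rho'}^{\rho/\rho'}\quad(\rho<\rho'),$$
$$[v_1v_2]_\rho\le C\big(\|v_1\|[v_2]_\rho+[v_1]_\rho\|v_2\|\big),\qquad [\Phi(v)]_\rho\le C\|v\|^{j-1}[v]_\rho .$$
In the last one, $\|v\|$ is small, and $\Phi$ is smooth and vanishes to order $j\ge1$ at $0$. For noninteger $\rho$ we also have $[v]_\rho\simeq\sup_{\lambda\in2^{\mathbb Z}}\lambda^\rho\|\Delta_\lambda v\|$, where $\Delta_\lambda$ are the Littlewood–Paley blocks.

Write $Z=u+\psi(u)+z$, with $u=\pi Z$ and $z\in\operatorname{ran}A$. Define
$$\omega(t)^2=(1+t)^{-1}\ \text{ under (M)},\qquad \omega(t)^2=(1+t)^{-1}+\varepsilon^{m-1}\ \text{ under (O)}.$$
We claim that
$$[Z]_\rho\le C\varepsilon\omega^\rho\quad(0\le\rho\le\tfrac92),\qquad [z]_\rho\le C\varepsilon\omega^{\rho+2}\quad(0\le\rho\le\tfrac52).\tag{13}$$

Since $\omega(\tau)\le(1+t-\tau)^{1/2}\omega(t)$ for $\tau\le t$, we have for any $\theta'>0$
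$$\int_0^te^{-\theta'(t-\tau)}\omega(\tau)^\rho\,d\tau\le C\omega(t)^\rho.\tag{14}$$

Let $K\ge1$ be the least number such that $[Z]_{9/2}\le\varepsilon(K\omega)^{9/2}$ on $[0,t_1]$. Interpolation and composition give, for $0\le\rho\le9/2$,
$$[Z]_\rho\le C\varepsilon(K\omega)^\rho,\qquad [g(u)]_\rho\le C\varepsilon\omega^2(K\omega)^\rho.\tag{15}$$

By Taylor's formula, $R(Z)=g(u)+\Lambda(Z)z$, where $\Lambda$ is smooth and $\Lambda(0)=A|_{\operatorname{ran}A}$. Put $S(u)=I-\pi-\psi'(u)\pi$ and $B(Z)=S(u)\Lambda(Z)$. Then $B(0)$ is Hurwitz, $z(0)=0$, and
$$z_t=B(0)z+(B(Z)-B(0))z+S(u)\big(DZ_{xx}+g(u)+f\big).$$

For $\rho\in\{0,5/2\}$, the last term has seminorm at most $C\varepsilon(K\omega)^{\rho+2}$. The middle term has seminorm at most $C\varepsilon[z]_\rho+C\varepsilon(K\omega)^\rho\|z\|$. Apply Duhamel's formula for $B(0)$ and (14), first with $\rho=0$ and then with $\rho=5/2$. Absorbing the small terms yields
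$$[z]_\rho\le C\varepsilon(K\omega)^{\rho+2}\qquad(\rho=0,\tfrac52).\tag{16}$$

Put $\mathcal F=\mathcal N(Z)+f$, so that $Z_t=\mathcal AZ+\mathcal F$. The key cancellation is
$$\pi\mathcal N(Z)=g(u)+\pi\Lambda(Z)z,\qquad \pi\Lambda(0)=0.$$
With (15) and (16), it gives
$$[\mathcal F]_{9/2}+[\pi\mathcal F]_{5/2}\le C\varepsilon K'\omega^{9/2},\qquad K'=K^{5/2}+\varepsilon K^{9/2}.$$

For $\lambda>1$, Duhamel's formula from time $0$, Lemma 4(ii) and (14) show that
$$\lambda^{9/2}\|\Delta_\lambda Z(t)\|\le C\varepsilon K'\omega(t)^{9/2}.$$
For $\lambda\le1$, start at time $t/2$ and split $\mathcal F=\pi\mathcal F+(I-\pi)\mathcal F$. Lemma 4(ii) gives
$$\begin{aligned}\lambda^{9/2}\|\Delta_\lambda Z(t)\|
&\le C\varepsilon\lambda^{9/2}e^{-\theta'\lambda^2t/2}
+C\int_{t/2}^t\big(e^{-\theta'(t-\tau)}+\lambda^2e^{-\theta'\lambda^2(t-\tau)}\big)\big([\mathcal F]_{9/2}+[\pi\mathcal F]_{5/2}\big)d\tau\\
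&\le C\varepsilon K'\omega(t)^{9/2}.\end{aligned}$$
Hence $K^{9/2}\le C(K^{5/2}+\varepsilon K^{9/2})$, so $K\le C$ for small $\varepsilon$. Interpolation proves (13). Under (M), the distance estimate follows from $\operatorname{dist}(W,\Sigma)\le|z|+|r|$.

**Step 3: the effective equation.** Set
$$p=\Pi(Z):=u-\pi\Lambda(Z)B(Z)^{-1}z.$$
Along the ODE $\dot Z=R(Z)$ we have $\dot u=g+\pi\Lambda z$ and $\dot z=Bz-\psi'g$. The terms $\pi\Lambda z$ cancel in $\dot p$, so
$$\Pi'(Z)R(Z)=g(u)+O\big(|Z||g(u)|+|z|^2\big).$$

The pair $(p,z)$ is a smooth coordinate system near $0$. Writing $Z=\Xi(p,z)$, we get
$$Z_{xx}=\Xi_p\,p_{xx}+O\big(|p_x|^2+|z_x|^2+|z_{xx}|\big).$$
Put $\mathfrak a(Z)=\Pi'(Z)D\,\Xi_p$, so that $\mathfrak a(0)=D_c$. Equations (12) and (13) give
$$p_t=\mathfrak a(Z)p_{xx}+g(u)+O\big(|p_x|^2+\varepsilon|g(u)|+\varepsilon\omega^4\big).\tag{17}$$

For $t\ge t_0$, both $\|z\|$ and $\|r\|$ are at most $C\varepsilon(t_0^{-1}+\varepsilon^{1/m})$. It therefore suffices to prove the remaining assertions with $p$ in place of $W$.

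**Step 4: case (O).** Here $p$ is scalar, $\mathfrak a\ge D_c/2>0$, and $u=p+O(\varepsilon^2)$. Since $2m-1\ge m+1$, equation (17) becomes
$$p_t=\mathfrak a p_{xx}+\mathfrak b p_x-\beta p^m+\mathcal E,\qquad |\mathcal E|\le C_1\varepsilon t^{-2}+C_1\varepsilon^{m+1},$$
with $\mathfrak b$ bounded. Let $\dot\phi=-\beta\phi^m$ and $\phi(t_0)=\|p(t_0)\|$. Then
$$\bar p(t)=\phi(t)+(C_1/\beta)^{1/m}\varepsilon^{1+1/m}+C_1\varepsilon(t_0^{-1}-t^{-1})$$
is a supersolution, and $-\bar p$ is a subsolution because $m$ is odd. The scalar comparison principle for bounded solutions gives $|p|\le\bar p$. Finally,
$$\phi(t)\le\min\{\|p(t_0)\|,\ C(t-t_0)^{-1/(m-1)}\}.$$

**Step 5: case (M).** Now $p$ may be a vector. By (13) and (17),
$$p_t=(\mathfrak a p_x)_x+\mathcal E,\qquad |\mathcal E|\le C|p_x|^2+C\varepsilon(1+t)^{-2},\qquad \|p_x\|\le C\varepsilon(1+t)^{-1/2}.$$
This bound on $\|p_x\|^2$ just fails to be integrable in time. We supplement it by a local energy estimate of the kind used in [KL].

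Fix $x_0$ and $t\ge1$, and put $\varrho(x)=\operatorname{sech}((x-x_0)/\sqrt t)$. Since $-D_c$ is Hurwitz, there is a symmetric $H>0$ with $HD_c+D_c^TH=2I$. We have $|p|+|\mathfrak a-D_c|\le C\varepsilon$ and $|\varrho'|\le t^{-1/2}\varrho$. Integration by parts and Young's inequality give
$$\frac{d}{d\tau}\int\varrho\,\langle Hp,p\rangle\,dx\le-\int\varrho|p_x|^2dx+C\varepsilon^2t^{-1/2}+C\varepsilon^2t^{1/2}(1+\tau)^{-2}.$$
As $p(0)=0$, it follows that
$$\int_0^t\!\!\int\varrho|p_x|^2\,dx\,d\tau\le C\varepsilon^2t^{1/2}.\tag{18}$$

The kernel $\Gamma(\tau,x)$ of $e^{\tau D_c\partial_x^2}$ satisfies $|\Gamma|\le C\tau^{-1/2}e^{-x^2/(C\tau)}$ and $\|\Gamma_x\|_{L^1}\le C\tau^{-1/2}$. Apply Duhamel's formula on $[t_0,t]$ to
$$p_t-D_cp_{xx}=((\mathfrak a-D_c)p_x)_x+\mathcal E$$
and evaluate at $x_0$. The contributions are bounded as follows.

- The initial value contributes at most $C\|p(t_0)\|$.
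- The divergence term contributes at most $C\varepsilon^2\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau\le C\varepsilon^2$.
- For $\tau\le t/2$ we have $|\Gamma(t-\tau,x_0-x)|\le Ct^{-1/2}\varrho(x)$. By (18), the term $|p_x|^2$ contributes at most $C\varepsilon^2$.
- For $\tau\ge t/2$, that term contributes at most $C\varepsilon^2\int_{t/2}^t\tau^{-1}d\tau\le C\varepsilon^2$.
- The remaining part of $\mathcal E$ contributes at most $C\varepsilon/t_0$.

This proves (11). ∎

## 7. Proofs of Theorems 2 and 3

**(M) and (O) imply (W).** Fix $t_0$ large. For all small $\varepsilon$, the last term of (11) is then at most $\varepsilon/4$. For $\delta\le\varepsilon$ small enough, Gronwall's inequality gives $\|W\|\le\varepsilon/(4C)$ on $[0,t_0]$. So (11) improves the bound $\|W\|\le\varepsilon$ to $\|W\|\le\varepsilon/2$, and (W) follows by continuation.

**Decay rates.** By (10), Proposition 5 applies to $W=Y-Y_q$ on $[0,\infty)$, after the change of frame. This gives the rate under (M).

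Under (O) it gives $\|W(t)\|\le\varepsilon/2$ for $t\ge C_2\varepsilon^{1-m}$. If $C_2$ is large, the bound on $h$ has also halved by that time. Restart there with $\varepsilon/2$ and iterate. We obtain $\|W(t)\|\le2^{-j}\varepsilon$ for $t\ge C(2^{-j}\varepsilon)^{1-m}$, which is the stated rate.

**Infinite smoothness.** Let $R\in C^\infty$. In Section 4, the choice of $\varepsilon$ depended on $s$ only through (5). It therefore suffices to prove (5) for every $\sigma_1>0$ on one fixed ball of initial values. By stability, the cutoff is inactive along solutions starting in a small ball.

Let $\mathcal W(t,\tau)$ be the evolution operator on $E$ of
$$\zeta_t=D\zeta_{xx}+c\zeta_x+R'(W)\zeta.$$
We claim that, uniformly on a small ball,
$$\|\mathcal W(t,\tau)\|\le C_\eta e^{\eta(t-\tau)}\qquad\text{for every }\eta>0.\tag{19}$$

Assume this for the moment. By (9) with $j=1$, applied at the initial value $y(\tau)\in\mathcal O$, the operators $\mathcal T(t,\tau):X\to E_\gamma$ are uniformly bounded. Also $|R'(Y)-R'(W)|\le C|Y_q|\le C\gamma$. Duhamel's formula relative to $\mathcal W$ then gives (5) for every $\sigma_1>0$. It remains to prove (19).

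Under (O), $\|R'(W(t))-A\|\to0$ uniformly, so (19) follows from Lemma 4(i).

Under (P), $R'(W)$ is block upper triangular up to an error $O(e^{-\mu_1t})$. Its diagonal blocks are $A_1$ and a uniformly small perturbation of $\partial_VR_2(0)$. The triangular system has a bounded evolution operator, and the integrable error preserves boundedness.

Under (M), remove $c\partial_x$ by the change of frame. Let $\Sigma_0$ be a small compact neighborhood of $0$ in $\Sigma$. For $Y_*\in\Sigma_0$, the kernel of $R'(Y_*)$ contains $T_{Y_*}\Sigma$, so zero remains semisimple with the same multiplicity. The two decompositions (3) depend continuously on $Y_*$, and the blocks $K_0,K_1$ remain Hurwitz. Using continuity for intermediate $\xi$, we get $\operatorname{Re}\operatorname{spec}(R'(Y_*)-\xi^2D)\le0$ for all $\xi$.

Given $\eta>0$, Lemma 4(i), bounded perturbation and compactness provide $\tau_0>0$ such that
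$$\|e^{\tau_0(D\partial_x^2+R'(Y_*))}\|\le\tfrac12e^{\eta\tau_0}\qquad(Y_*\in\Sigma_0).$$
By Steps 1 and 2 of Section 6, $\|r\|+\|z\|+\|Z_x\|+\|Z_t\|\to0$ uniformly as $t\to\infty$. So for each $(t,x_0)$ there is $Y_*\in\Sigma_0$ with
$$|R'(W(\tau,x))-R'(Y_*)|\le o(1)\cosh(x-x_0)\qquad(t\le\tau\le t+\tau_0),$$
where $o(1)\to0$ uniformly as $t\to\infty$.

Apply Duhamel's formula in the supremum norm with weight $\operatorname{sech}(x-x_0)$. It shows that the true and frozen evolutions of $\zeta$ over this time interval differ at $x_0$ by $o(1)\|\zeta\|$. Hence $\|\mathcal W(t+\tau_0,t)\|\le e^{\eta\tau_0}$ for all large $t$. This proves (19) and completes the proof of Theorem 2. ∎

**Proof of Theorem 3.** Theorem 2 gives (d)⇒(a), and (a)⇒(b) is immediate.

For (b)⇒(c), take $Y(0)=Y_0+\chi_-Y_*$, where $Y_*\in\mathbb R^n$ is small and $\chi_-$ is smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Then $\|Y(0)-Y_0\|_X\le C|Y_*|$.

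Functions with a limit at $-\infty$ form a closed subspace of $E$. It is preserved by $R$ and by the semigroup of $D\partial_x^2+c\partial_x$, which leaves the limit unchanged. Hence $Y(t,-\infty)$ exists and solves the ODE with initial value $Y_*$. Since $|Y(t,-\infty)|\le\inf_q\|Y(t)-Y_q\|$, statement (c) follows.

For (c)⇒(d), note that $g$ is analytic. If $g\not\equiv0$, then $g(u)=-\beta u^m+O(u^{m+1})$ with $\beta\ne0$ and $m\ge2$. The graph of $\psi$ satisfies the center manifold equation up to the error $\psi'(u)g(u)=O(u^{m+1})$.

By the approximation theorem for center manifolds [C], a center manifold of the ODE is the graph of $\psi(u)+O(u^{m+1})$. The flow on it is $\dot u=-\beta u^m+O(u^{m+1})$. This is stable only if $m$ is odd and $\beta>0$. ∎

## 8. Examples

**Reversible reactions.** Let $R(Y)=\varpi(Y)\mathbf s$, with a smooth scalar rate $\varpi$, $\varpi(0)=0$, and a stoichiometric vector $\mathbf s$. Suppose that $\mathbf s_i\,\partial_i\varpi(0)<0$ for all $i$, and that $n\ge2$ and at most one $d_i$ vanishes. The sign condition holds for a reversible mass-action reaction at a positive equilibrium, provided all $\mathbf s_i\neq0$.

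Put $H=\operatorname{diag}(-\partial_i\varpi(0)/\mathbf s_i)>0$. Then
$$H(A-\xi^2D)=-\nabla\varpi(0)\nabla\varpi(0)^T-\xi^2HD$$
is symmetric and at most $-\theta\min(1,\xi^2)I$ for some $\theta>0$. So (D) holds, and (M) holds with $\Sigma=\{\varpi=0\}$. Every front with this wake that satisfies (H1) and (H2) is therefore stable and has a $C^\infty$ stable foliation. Condition (P) fails whenever $\Sigma$ is curved.

**A family with all hypotheses verified.** Let $f(y)=y(1-y)(y-b)$ with $\frac12<b<1$. Take $c=\sqrt2(b-\frac12)$, $D=\operatorname{diag}(1,d)$ with $d>0$, and
$$R(y_1,y_2)=\big(f(y_1)+y_2^2,\ \ y_2^2\,P(y_1,y_2)\big)$$
for any polynomial $P$. Then $Y_0=\big((1+e^{-x/\sqrt2})^{-1},0\big)$ is a front, and $L$ is diagonal.

The first entry of $L$ is the Nagumo linearization, which has a simple zero eigenvalue and a spectral gap [He, §5.4]. These persist for $\gamma=e^{\alpha x}$ with small $\alpha>0$. The semigroup of the second entry has weighted norm $e^{(d\alpha^2-c\alpha)t}$, which decays for small $\alpha$. Thus (H1), (H2) and (D) hold. Condition (P) never holds, because $R$ does not vanish on $\ker A=\{y_1=0\}$.

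Here $g(y_2)=y_2^2P(\psi(y_2),y_2)$, where $f(\psi)+y_2^2=0$. Theorem 3 decides every member of the family:

- For $P=f(y_1)+y_2^2$ and for $P=-y_2$, the front is stable and has a $C^\infty$ stable foliation.
- For $P=1$ and for $P=y_2$, the front is orbitally unstable.

All four systems have the same front and the same linearization.
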